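\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Almost Free Comparisons: Which Duopoly Prices Survive Cheap Learning?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consumer with a log-concave prior privately learns about two products before she sees their prices. We study equilibrium prices as her cost of learning vanishes. The full-information prices are always a limit, in contrast to monopoly. In a symmetric market, free learning supports an interval of prices, and exactly its two endpoints are limits of symmetric equilibria: the full-information price and the price that firms would obtain if they designed her information. The high limit requires a knife-edge condition. In a Hotelling market in which either firm has an advantage, every equilibrium converges to the full-information outcome.
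\end{abstract}

\newpage

\section{Introduction}

A household that needs a roofer or a new furnace usually does its research first and collects quotes afterward. The sellers do not see what it has found out. The research takes some effort, but not much, and economists routinely model such a market as if the buyer simply knew her tastes. Does that approximation give the right prices?

With one seller it does not. \citet*{RRS} (RRS) show that as the cost of learning vanishes, equilibria converge to the worst equilibrium of the game with free learning. \citet{AW} (AW) ask whether a second seller helps. For symmetric firms, a covered market and binary values, they construct a sequence of equilibria whose limit is efficient. They leave open cheap learning with a continuous prior, which is the setting of RRS, and they leave open asymmetric firms.

With a continuous prior, efficiency does not settle the question. In a symmetric covered market \emph{any} common price allocates efficiently, provided the consumer learns which product she prefers. Free learning supports a whole interval of such prices. The lowest is the full-information price, and the highest is between \(1.62\) and \(3.26\) times as large. To know whether competition repairs the discontinuity found by RRS, we must know which of these prices cheap learning selects.

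We allow any log-concave prior on a bounded interval of relative values around zero, symmetric or not, and any smooth cost that is separable in posterior means. We have three main results.

\medskip
\noindent\textbf{1. Full information is always a limit:} There are equilibria whose prices, allocation and payoffs converge to those of the market with a fully informed consumer (Theorem \ref{thm:full}).

\medskip
\noindent\textbf{2. Symmetric markets have exactly two limit prices:} The limits of symmetric equilibria are the two endpoints of the free-learning interval, and nothing in between (Theorem \ref{thm:sym}). The upper endpoint is the firm-optimal price of \citet{AZ}. A consumer who controls her own almost-free information can thus end up with the signal that the firms would have chosen for her.

\medskip
\noindent\textbf{3. Asymmetry removes the high limit:} Any pair of limit prices other than the full-information pair must solve three equations in two unknowns, none of which involves the cost function (Theorem \ref{thm:class}). With a uniform prior these have a solution only when the firms are exactly symmetric. Otherwise \emph{every} equilibrium converges to the full-information outcome. The same holds for every concave analytic density, for all but finitely many values of the quality gap between the firms (Theorem \ref{thm:asym}).

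\medskip
The selection is driven by prices that are almost never charged. To sustain a limit other than full information, each firm must charge one regular price with probability close to one. Its rare other prices give the consumer a reason to learn how strong her preference is. Rare \emph{surcharges} cannot do this job. The consumer would pool her beliefs exactly at the largest surcharge, and we show that the resulting cliff in demand is incompatible with both firms optimizing. So the rare prices are all \emph{discounts}, and they must run down to the price that captures the whole market. This determines the consumer's signal, and that signal is consistent with the prior only on a knife edge.

After reviewing the literature, we state the model in \S\ref{sec:model} and solve the free-learning benchmark in \S\ref{sec:free}. Then \S\ref{sec:tools} derives two restrictions on equilibrium, \S\ref{sec:cheap} contains the main results, and \S\ref{sec:disc} discusses their scope.

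\subsection{Related Work}

The model is that of AW, with a continuous prior as in RRS. We take two ideas from RRS: limits of costly-learning equilibria are free-learning equilibria, and a thin tail of random prices can make the buyer indifferent over a range of posteriors. \citet{AZ} study a duopoly in which the consumer's signal about her relative value is designed by a third party. The bounds \eqref{eq:bounds} below, in the symmetric case, and the firm-optimal price and signal are theirs. They build on the unit-elastic demand of \citet{RS}. We determine when a consumer chooses such a signal herself.

\citet*{BGL} study private learning in a duopoly with two states and find a unique symmetric equilibrium. \citet{MO} solve a related pricing game with exogenous information. In \citet{MM} and \citet*{CFP}, the consumer's attention is directed at the offers themselves. \citet{DR} show that, in generic finite games, every complete-information equilibrium is a vanishing-cost limit for \emph{some} learning technology. Here the technology is fixed, and the monopoly case shows that the distinction matters. The coexistence of a low and a high limit recalls \citet{BJ}, although our consumer sees both prices for free.

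On the technical side, Lemma \ref{lem:learn} is a local form of the optimality conditions of \citet{DM}, and we treat ties in the spirit of \citet{SZ}. We prove the versions that we use.

\section{Model}\label{sec:model}

Two firms produce at zero cost, and a consumer buys one unit from one of them. Her value for product \(1\) minus her value for product \(2\) is \(v\in[\alpha,\beta]\), where \(\alpha<0<\beta\). It has distribution \(F\) and a density \(f\) that is positive and log-concave on \((\alpha,\beta)\). Write \(\bar F=1-F\) and \(L=\beta-\alpha\).

A signal is summarized by the distribution \(G\) of the posterior mean \(X\) of \(v\). Define
\[R(z)=\int_{-\infty}^z\big(F(x)-G(x)\big)\,dx.\]
Then \(G\) is feasible if and only if \(R\ge0\) everywhere and \(R=0\) outside \((\alpha,\beta)\). The number \(R(z)=\E(v-z)^+-\E(X-z)^+\) is the consumer's expected loss from mistaken purchases when the price difference is \(z\). We call \(z\) \textbf{Resolved} if \(R(z)=0\).

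\begin{quote}
\textbf{Assumptions on the Cost:} The signal \(G\) costs \(\kappa\int c\,dG\), where \(\kappa>0\) and \(c\) is continuous on \([\alpha,\beta]\), with a continuous second derivative \(c''>0\) on \((\alpha,\beta)\).
\end{quote}
Quadratic and entropy costs both qualify. Play proceeds as follows.
\begin{enumerate}[label={(\roman*)},noitemsep]
\item \textbf{Learning:} The consumer privately chooses \(G\) and observes \(X\).
\item \textbf{Pricing:} The firms independently draw prices \(P_i\sim H_i\) from \([0,6L]\).\footnote{The cap only makes the strategy space compact. It is slack near every limit price that we identify.}
\item \textbf{Purchase:} The consumer buys from firm \(1\) if \(X>Z\) and from firm \(2\) if \(X<Z\), where \(Z=P_1-P_2\). She may break ties in any way.
\end{enumerate}
In an equilibrium each \(H_i\) maximizes profit and, with \(K\) the distribution of \(Z\), the signal maximizes \(\int U\,dG\), where
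\[U(x)=\int(x-z)^+\,dK(z)-\kappa c(x).\]
A \textbf{Limit} is a weak limit of \((G,H_1,H_2)\) along a sequence of equilibria with \(\kappa\downarrow0\). Its prices are \textbf{Nonrandom} if both \(H_i\) are point masses. The market is \textbf{Symmetric} if \(f\) and \(c\) are even, and an equilibrium is symmetric if \(H_1=H_2\).

Since the consumer could learn everything,
\begin{equation}\label{eq:regret}
\int R\,dK\le\kappa(\max c-\min c).
\end{equation}
Her mistakes and her spending on information therefore vanish with \(\kappa\). The limit prices determine the limit allocation and all payoffs.

\section{The Free-Learning Benchmark}\label{sec:free}

If the consumer knows \(v\), the equilibrium prices are
\[p^F=(p_1^F,p_2^F)=\left(\frac{\bar F(z^F)}{f(z^F)},\frac{F(z^F)}{f(z^F)}\right),\qquad\text{where}\quad z^F=\frac{1-2F(z^F)}{f(z^F)}.\]
The last equation has a unique solution in \((\alpha,\beta)\), because its right side is nonincreasing, positive near \(\alpha\) and negative near \(\beta\).

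When \(\kappa=0\) and prices \((p_1,p_2)\) are nonrandom, the consumer is content with any signal that resolves \(p_1-p_2\). Firms with positive profits \(\pi_1,\pi_2\) are content if
\begin{equation}\label{eq:bounds}
A(x):=1-\frac{\pi_1}{\max\{p_2+x,\pi_1\}}\ \le\ G(x)\ \le\ \frac{\pi_2}{\max\{p_1-x,\pi_2\}}=:B(x).
\end{equation}
For \(x>p_1-p_2\), the lower bound deters firm \(1\) from raising its price and the upper bound deters firm \(2\) from cutting. This leaves considerable freedom. In a symmetric market, write \(p^F=1/(2f(0))\) for the common full-information price and let
\[p^*=\frac{\E|v|}{1-\log2}.\]

\begin{proposition}\label{prop:free}
In a symmetric market with \(\kappa=0\), both firms charge \(p\) in some equilibrium if and only if \(p\in[p^F,p^*]\). Moreover, \(\frac{1}{2(1-\log2)}\le p^*/p^F\le\frac1{1-\log2}\).
\end{proposition}

The proof is in \S\ref{pf:free}. It adapts the analysis of \citet{AZ}, who identify \(p^*\) as the highest symmetric pure-strategy price that any signal can support.

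\section{Two Restrictions on Equilibrium}\label{sec:tools}

\subsection{Pricing}

Define each firm's demand with ties resolved in its favor:
\[D_1(q)=\P(X\ge q-P_2),\qquad D_2(q)=\P(X\le P_1-q).\]
A firm can win all ties by shading its price, so its equilibrium profit satisfies \(qD_i(q)\le\pi_i\) for every \(q\). Equality holds \(H_i\)-almost everywhere, and hence on all of \(\supp H_i\) by upper semicontinuity. If both profits are positive, both firms win all their ties, so \(\P(X=Z)=0\).

The customers that firm \(1\) loses by raising all of its prices by \(t\) are those that firm \(2\) gains by cutting all of its prices by \(t\). Since neither move is profitable, neither can be very unprofitable.

\begin{lemma}\label{lem:shift}
Fix an equilibrium with positive profits whose price supports lie in \([0,6L)\). Let \(\sigma(q)=\pi_1/q-D_1(q)\ge0\). Then \(\E\,\sigma(P_1+t)=O(t^2)\) as \(t\downarrow0\).
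\end{lemma}

The proof is in \S\ref{pf:shift}. In particular, a firm's price density cannot be bounded away from zero just below a price at which its demand jumps down.

\subsection{Learning}

The consumer can always move two posteriors toward each other. Where \(R>0\), she can also split a posterior.

\begin{lemma}\label{lem:learn}
Let \(G\) be optimal against \(K\).
\begin{enumerate}[label={(\alph*)},noitemsep]
\item If \(x<x'\) lie in \(\supp G\), then \(K((x,x'))\ge\kappa\int_x^{x'}c''\).
\item Let \(R>0\) on an open interval \(O\), and let \(x\in O\cap\supp G\). Then \(K(\{x\})=0\), and
\[\int_{[x,y]}(y-z)\,dK(z)\le\kappa\int_x^y(y-z)c''(z)\,dz\]
for every \(y>x\) in the closure of \(O\). The mirror inequality holds for \(y<x\). If \(x'>x\) also lies in \(O\cap\supp G\), then (a) holds with equality.
\end{enumerate}
\end{lemma}

The proof is in \S\ref{pf:learn}. Taking \(y=x+2t\) in (b) gives a bound that we use repeatedly:
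\begin{equation}\label{eq:thin}
K([x,x+t])\le2\kappa t\sup_{[x,x+2t)}c''.
\end{equation}

\section{Cheap Information}\label{sec:cheap}

\subsection{General Markets}

\begin{theorem}\label{thm:full}
There is a family of equilibria, one for each sufficiently small \(\kappa>0\), whose prices converge in probability to \(p^F\). In a symmetric market they can be chosen symmetric.
\end{theorem}

The proof is in \S\ref{pf:full}. We require each firm to put most of its probability below a ceiling slightly above \(p_i^F\). If the ceiling bound, the firm would split its probability between prices on the two sides of it. However close those prices were, the consumer would learn almost perfectly how to respond to each. Demand between them would then be as elastic as under full information, which makes the higher price unprofitable. So the ceiling is slack.

Next we identify the only possible alternative. Let \(\Lambda(s)=1-s+s\log s\).

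\begin{theorem}\label{thm:class}
Suppose that a limit has nonrandom prices \((p_1,p_2)\ne p^F\). Put \(z^*=p_1-p_2\) and \(s=F(z^*)\). Then \(0<s<1\), and the limit signal is \(G=A\) to the left of \(z^*\) and \(G=B\) to the right, with \(\pi_1=(1-s)p_1\) and \(\pi_2=sp_2\) in \eqref{eq:bounds}. Moreover,
\begin{equation}\label{eq:knife}\tag{\(\star\)}
\frac{1-s}{p_1}=\frac{s}{p_2},\qquad \E(v-z^*)^+=p_2\Lambda(s),\qquad \E(z^*-v)^+=p_1\Lambda(1-s).
\end{equation}
\end{theorem}

The proof is in \S\ref{pf:class}. Under this signal each firm is indifferent among all price cuts, down to the one that wins every customer. The first equation in \eqref{eq:knife} holds with free learning too. The other two are the restrictions that costly learning adds.

\subsection{Symmetric Markets}

With symmetry and equal prices, the three equations in \eqref{eq:knife} collapse to one, whose solution is \(p^*\). That candidate is attained.

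\begin{theorem}\label{thm:sym}
In a symmetric market, every limit of symmetric equilibria has nonrandom prices, and the set of their limit prices is exactly \(\{p^F,p^*\}\).
\end{theorem}

The proof is in \S\ref{pf:sym}. The high-price equilibria exist for all small \(\kappa\). Each firm charges a regular price near \(p^*\) and, with probability of order \(\kappa\), offers a random discount of up to about one half. The consumer's posteriors fill an interval, as AW conjectured they would, and have no point masses.

For example, let the two match values be independent and uniform on an interval of length one. The limit prices are then \(1/2\) and \(1/(3(1-\log2))\approx1.09\), whatever the symmetric cost function. Both limits are efficient, but the consumer pays more than twice as much in the second.

\subsection{Asymmetric Markets}

Giving firm \(1\) an additional known quality advantage translates the prior. We consider translations that keep \(0\) inside the support, with any admissible cost.

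\begin{theorem}\label{thm:asym}
Let \(f\) be concave on \((\alpha,\beta)\). Then every limit has nonrandom prices. Hence, unless \eqref{eq:knife} has a solution, prices converge to \(p^F\) along every sequence of equilibria with \(\kappa\downarrow0\). The system \eqref{eq:knife} has no solution
\begin{enumerate}[label={(\roman*)},noitemsep]
\item if \(F\) is uniform and \(\alpha+\beta\neq0\);
\item for all but finitely many translations of \(F\), if \(f\) is real analytic on \((\alpha,\beta)\).
\end{enumerate}
\end{theorem}

The proof is in \S\ref{pf:asym}. For the Hotelling model, in which \(F\) is uniform, this completes the description of all limits of all equilibria. There are two limit price pairs if the firms are identical, and one if they are not.

\section{Discussion and Extensions}\label{sec:disc}

\noindent\textbf{Relative Values:} AW let the consumer choose a pair of posterior means \((x,y)\in[0,1]^2\) at cost \(\psi(x)+\psi(y)\), with \(\psi\) strictly convex and symmetric about \(1/2\). Suppose that the sum of the two values has conditional mean \(1\) given \(v\). This holds if they are i.i.d.\ and symmetric about \(1/2\). We have \(\psi(x)+\psi(y)\ge2\psi((1+x-y)/2)\), with equality only if \(x+y=1\). A signal about \(v\) alone can generate any feasible distribution of \(x-y\), and it satisfies \(x+y=1\). So the consumer comparison shops, and their game reduces to ours with \(c(z)=2\psi((1+z)/2)\). Their entropy cost satisfies our assumptions.

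\smallskip
\noindent\textbf{Random Limit Prices:} Theorems \ref{thm:full} and \ref{thm:class} hold for every prior in our class. We exclude random limit prices only for symmetric equilibria of symmetric markets and for concave densities. We have not excluded them in the remaining cases.

\smallskip
\noindent\textbf{Exact Optimization:} The deviations that eliminate intermediate prices can be very slightly profitable when \(\kappa\) is small. Our results concern exact equilibria. Likewise, Theorem \ref{thm:asym} holds the asymmetry fixed as \(\kappa\) vanishes.

\smallskip
\noindent\textbf{Two Firms and a Covered Market:} We keep both assumptions from AW. A third firm or a relevant outside option generally makes the learning problem multidimensional, and our proofs do not cover that case.

\section{Conclusion}

With one seller, cheap private learning selects the worst free-learning equilibrium. With two sellers, the full-information outcome is always a limit. The monopoly conclusion survives in symmetric markets, as a second limit at the firm-optimal price, and no price between the two survives. That second limit depends on an exact balance between the firms. In the Hotelling model any quality difference removes it, and treating the consumer as fully informed then gives the right prices.

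\appendix

\section{Omitted Proofs and Derivations}

Every statement has a \emph{mirror image}, obtained by exchanging the firms and replacing \(v\) by \(-v\). We extend \(f\) by zero, take it right-continuous, and put \(\hat f=\sup f\). By log-concavity, \(\hat f<\infty\), \(f\) is locally Lipschitz on \((\alpha,\beta)\), and \(F\) and \(\bar F\) are log-concave \citep[see][for the last fact]{BB}. So the hazard rate \(h=f/\bar F\) is nondecreasing on \((-\infty,\beta)\), and \(q\bar F(q-p)\) is strictly log-concave in \(q\) where it is positive.

We also use the following fact about any feasible \(G\):
\begin{equation}\label{eq:near}
\text{if \(z\) is within \(\delta\) of a resolved point, then }|G(z)-F(z)|,\ |G(z-)-F(z)|\le\hat f\delta.
\end{equation}
To see it, let \(\xi\) be \(F(z)-G(z)\) or \(F(z)-G(z-)\). Since \(G\) is nondecreasing, \(0\le R(z+t)\le R(z)+\xi t+\hat ft^2/2\) for all real \(t\). Hence \(\xi^2\le2\hat fR(z)\). So \(\xi=0\) at resolved points, and \(R\le\hat f\delta^2/2\) within \(\delta\) of them. This gives \eqref{eq:near}.

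\subsection{Proposition \ref{prop:free} Proof}\label{pf:free}

On \([0,\beta)\) the density is nonincreasing and \(h\ge2f(0)\). Therefore
\begin{equation}\label{eq:mean}
\frac1{4f(0)}\le\E|v|\le\min\left\{\frac1{2f(0)},\frac\beta2\right\},
\end{equation}
which gives the bounds on \(p^*/p^F\).

Suppose both firms charge \(p\). The consumer resolves \(0\), so \(p>0\) and \(\pi_i=p/2\). No profitable price cut implies \(\E v^+=\int_0^\infty(1-G)\ge\int_0^\infty(1-B)=p(1-\log2)/2\), so \(p\le p^*\). No profitable small increase implies \(\int_0^t(F-A)\ge R(t)\ge0\) for small \(t>0\). Hence \(f(0)\ge1/(2p)\), that is, \(p\ge p^F\).

Conversely, let \(p\in[p^F,p^*]\). Take the symmetric \(G\) that equals \(A\) on \([0,a)\) and \(B\) on \([a,\infty)\). As \(a\) rises from \(0\), the integral \(\int_0^\infty(1-G)\) rises continuously from \(p(1-\log2)/2\) to infinity. Choose \(a\) to make it \(\E v^+\). By log-concavity of profits, \(F\ge A\) on \([0,\infty)\), and \(F-B\) is first nonnegative and then nonpositive there. So \(F-G\) has the latter sign pattern and integrates to zero on \([0,\infty)\). Thus \(G\) is feasible and resolves \(0\). It satisfies \eqref{eq:bounds} by construction. \qed

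\subsection{Lemma \ref{lem:shift} Proof}\label{pf:shift}

Let \(Y=X-Z\) and \(\Psi(t)=\pi_1\E[1/(P_1+t)]+\pi_2\E[1/(P_2-t)]-1\). Since \(P_i\ge\pi_i>0\), \(\Psi\) is smooth near \(0\). Market shares sum to one, so \(\Psi(0)=0\). For small \(t\) of either sign,
\[\E D_1(P_1+t)=\P(Y\ge t)\ge1-\P(Y\le t)=1-\E D_2(P_2-t)\ge1-\pi_2\E\frac1{P_2-t}.\]
Hence \(0\le\E\,\sigma(P_1+t)\le\Psi(t)\). So \(0\) is a local minimum of \(\Psi\), and \(\Psi(t)=O(t^2)\). \qed

\subsection{Lemma \ref{lem:learn} Proof}\label{pf:learn}

(a) Take equal masses of \(G\) near \(x\) and \(x'\) and move them toward each other by a small amount \(t\). This mean-preserving contraction is feasible. Optimality and continuity give \(U(x+t)-U(x)\le U(x')-U(x'-t)\). So \(U'(x+)\le U'(x'-)\), which is the claim because \(U''=K-\kappa c''\) as measures.

(b) Let \(y<x<y'\) lie in \(O\). Split a small mass of \(G\) near \(x\) between \(y\) and \(y'\), preserving its mean. This changes \(R\) only on \([y,y']\), where \(R\) is bounded away from zero, so it is feasible. Therefore no such chord of \(U\) lies above \(U(x)\) at \(x\), and some line through \((x,U(x))\) lies weakly above \(U\) on \(O\). Since \(U'(x+)-U'(x-)=K(\{x\})\ge0\), this atom is zero and the line is the tangent. The displayed inequality says \(U(y)\le U(x)+U'(x)(y-x)\). The tangents at two points of \(O\cap\supp G\) must coincide, which gives the last claim. \qed

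\subsection{Constrained Equilibria and Their Limits}

Fix \(\theta\in(0,1)\) and ceilings \(\bar p_1,\bar p_2\in(0,6L]\). A \emph{constrained equilibrium} consists of \(G\) and \(H_i=\theta H_i^u+(1-\theta)H_i^c\) such that:
\begin{enumerate}[label={(E\arabic*)},noitemsep]
\item \(G\) is optimal against \(K\);
\item \(\supp H_i^u\) consists of maximizers of \(qD_i(q)\) on \([0,6L]\), and \(\supp H_i^c\) of maximizers on \([0,\bar p_i]\);
\item if all four maxima are positive, then \(\P(X=Z)=0\).
\end{enumerate}
Every price in \(\supp H_i\) is then at least as profitable as every lower price. An equilibrium is a constrained equilibrium with \(\bar p_i=6L\) and \(H_i^u=H_i^c\). Conversely, a constrained equilibrium is an equilibrium if each firm's two maxima are equal and positive.

\begin{lemma}\label{lem:limits}
Constrained equilibria exist, and symmetric ones exist if the market and ceilings are symmetric. Let a sequence of them, with \(\theta\) and the ceilings fixed, converge componentwise as \(\kappa\downarrow0\). Then:
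\begin{enumerate}[label={(\alph*)},noitemsep]
\item the maxima in (E2) converge to those of the limit, and limits of maximizers are maximizers;
\item in the limit, every point of \(\supp K\) is resolved and all four maxima are positive;
\item in the limit, \(D_1(q)=\E\bar F(q-P_2)\) for \(q\in\supp H_1\). If such a \(q<6L\) is at least as profitable as all slightly higher prices, then
\begin{equation}\label{eq:local}
\E\bar F(q-P_2)\le q\,\E f(q-P_2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If strategies converge weakly, \(q_k\to q\) and \(q'<q\), the portmanteau theorem gives
\begin{equation}\label{eq:port}
\limsup_kD_i^k(q_k)\le D_i(q)\le\liminf_kD_i^k(q').
\end{equation}
This proves (a).

For existence, let firm \(1\) sell with probability \(\chi_k(X-Z)\) and firm \(2\) with the remaining probability, where \(\chi_k\) rises linearly from \(0\) to \(1\) on \([-1/k,1/k]\). Leave the consumer's objective unchanged. All objectives are now continuous and linear in the player's own strategy, on compact convex sets. The Kakutani--Fan--Glicksberg theorem gives a profile satisfying (E1) and the smoothed (E2). In the symmetric case, apply it to profiles with symmetric \(G\) and identical firms. Let \(k\to\infty\) along a convergent subsequence. Condition (E1) passes to the limit, and so does (E2), since \eqref{eq:port} holds for the smoothed demands too. If the maxima are positive, each component's expected demand is its maximum times its mean of \(1/q\), both before and at the limit. So \(\E D_1(P_1)+\E D_2(P_2)=1\) in the limit, which is (E3).

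For (b), the functions \(R\) converge uniformly, so \eqref{eq:regret} gives the first claim. Suppose that one of firm \(1\)'s limit maxima is zero, and let \(b_2=\max\supp H_2\). Then \(X\le-b_2\) almost surely. Each \(z\in\supp K\) is at least \(-b_2\), so \(F(z)=G(z)=1\). Thus \(P_1\ge b_2+\beta\). Firm \(2\) then sells for sure at \(b_2+\beta\), which contradicts the optimality of \(H_2^u\).

The first claim in (c) follows from (b) and \eqref{eq:near}. Since \(R(q-P_2)=0\le R(q+t-P_2)\), for small \(t>0\) we have
\[\int_q^{q+t}\E\bar F(r-P_2)\,dr\le\int_q^{q+t}D_1(r)\,dr\le qD_1(q)\log(1+t/q).\]
Comparing second-order terms in \(t\) gives \eqref{eq:local}.
\end{proof}

\subsection{Any Other Limit Requires Price Atoms}\label{pf:atoms}

Consider a sequence as in Lemma \ref{lem:limits}, indexed by \(k\), whose limit has nonrandom prices \((p_1,p_2)\ne p^F\). Objects without the index \(k\) belong to the limit, except that we write \(\kappa\) for \(\kappa_k\). The letter \(C\) denotes positive constants that do not depend on \(k\).

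Put \(z^*=p_1-p_2\) and \(s=F(z^*)\). By Lemma \ref{lem:limits}, \(z^*\) is resolved, \(0<s<1\), and both of firm \(i\)'s maxima converge to \(\pi_i\), where \(\pi_1=(1-s)p_1\) and \(\pi_2=sp_2\). A price cut of \(L\) wins the whole market, so a firm with share at most \(1/2\) charges at most \(2L\). Hence \(p_1,p_2\le3L\), and all best responses to them are at most \(4L\). For large \(k\), all support prices are therefore bounded away from \(0\) and from the cap.

Firm optimality gives \(A\le G\le B\), with equality at \(z^*\). So \(G\) is differentiable there, with derivative
\[g:=\frac{1-s}{p_1}=\frac s{p_2}.\]
Since \(R\ge0\), we have \(g\le f(z^*)\). Equality would give \((p_1,p_2)=p^F\). Thus \(g<f(z^*)\).

Let \(T\) be the compact set of \(z\) such that, in the limit, \(p_2+z\) is a best response for firm \(1\) or \(p_1-z\) is one for firm \(2\). Then
\begin{equation}\label{eq:T}
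T\subseteq\supp G,\qquad R>0\text{ on }T\setminus\{z^*\}.
\end{equation}
The first claim holds because a firm with locally constant positive demand would raise its price. For the second, suppose that \(z\ne z^*\) is resolved and \(p_2+z\) is a best response for firm \(1\). Then \((p_2+x)\bar F(x)=\pi_1\) at \(x=z\) and at \(x=z^*\). Strict log-concavity gives \(\bar F(x)>\pi_1/(p_2+x)\ge1-G(x)\) in between. This contradicts \(R(z)=R(z^*)\). The case of firm \(2\) is the mirror image.

In particular \(T\subset(\alpha,\beta)\). Fix a compact interval \(J\subset(\alpha,\beta)\) with \(T\) in its interior. On \(J\) we have \(1/C\le c''\le C\). By Lemma \ref{lem:limits}(a), the sets \(\supp H_1^k-p_2\) and \(p_1-\supp H_2^k\) lie within \(o(1)\) of \(T\).

\begin{lemma}\label{lem:atoms}
For large \(k\), each \(H_i^k\) has an atom at some \(q_i^k\to p_i\), with mass \(m_i^k\to1\). Let \(z_k=q_1^k-q_2^k\). There is \(t_0>0\) such that, for large \(k\):
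\begin{enumerate}[label={(\roman*)},noitemsep]
\item \(z_k\) is the only resolved point of \(G^k\) in \([z_k-t_0,z_k+t_0]\);
\item \(\supp G^k\) accumulates at \(z_k\) from both sides;
\item \(K^k(0<|z-z_k|\le t_0/4)\le C\kappa\).
\end{enumerate}
\end{lemma}

\begin{proof}
Fix \(\eta>0\) with \(3\eta<g\) and \(g+2\eta<f(z^*)\). We will choose \(\varepsilon<\theta/8\) and \(t_0\) small. In particular, \(f>g+2\eta\) within \(2t_0\) of \(z^*\), and \(J\) contains the \(4t_0\)-neighborhood of \(T\).

Let \(I_i=[l_i,r_i]\) be a quantile interval of \(H_i^k\): it has mass at least \(1-2\varepsilon\), and each of \([0,l_i]\) and \([r_i,6L]\) has mass at least \(\varepsilon\). Let \(w\) be the larger of the two lengths, and let \(z_k=l_1-l_2\). Then \(w\to0\) and \(z_k\to z^*\). On the event \(\{P_1\in I_1,P_2\in I_2\}\), which has probability at least \(1-4\varepsilon\), we have \(|Z-z_k|\le w\). Our aim is to show that \(w=0\). All probabilities below refer to the \(k\)th profile, and \(Y=X-Z\).

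\medskip\noindent\emph{Step 1: For suitable \(\varepsilon\), \(t_0\) and \(M\ge1\), and for large \(k\),}
\begin{equation}\label{eq:mass}
G^k((z_k,z_k+t]),\ G^k([z_k-t,z_k))\in[(g-\eta)t,(g+\eta)t]\quad\text{whenever }Mw<t\le t_0.
\end{equation}
In this step \(C\) does not depend on \(\varepsilon\) or \(t\). Since price cuts are unprofitable,
\[\P(0<Y\le t)=\E[D_2^k(P_2-t)-D_2^k(P_2)]\le\E\frac{tD_2^k(P_2)}{P_2-t}\le(g+o(1)+Ct)t.\]
The same bound holds for \(\P(-t\le Y<0)\), and \(\P(Y=0)=0\). As \(X\) and \(Z\) are independent,
\begin{equation}\label{eq:upper}
\begin{aligned}
G^k([z_k-w,z_k+w])&\le Cw,\\
(1-4\varepsilon)\,G^k((z_k+w,z_k+t])&\le(g+o(1)+Ct)(t+w).
\end{aligned}
\end{equation}
For a lower bound, let \(\mathcal E\) be the event that \(P_1\) is drawn from \(H_1^{u,k}\) and lies in \(I_1\). It has probability at least \(\theta/2\). Raising such a price is unprofitable, so
\[\P(0\le Y<t\mid\mathcal E)\ge(g-o(1)-Ct)t.\]
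We bound the part of this probability on which \(P_2\notin I_2\), in two cases.
\begin{itemize}[noitemsep]
\item If \(Z\) is within \(3t\) of a resolved point, then \(G^k([Z,Z+t])\le8\hat ft\) by \eqref{eq:near}. This case contributes at most \(C\varepsilon t\).
\item Otherwise \(X\) is farther than \(2t\) from all resolved points. Also \([X-2t,X+2t]\subset J\), because \(Z\) is within \(o(1)\) of \(T\) on \(\mathcal E\). The mirror image of \eqref{eq:thin} gives \(K^k([X-t,X])\le C\kappa t\). Integrating over such \(X\), this case contributes at most \(C\kappa t\).
\end{itemize}
Hence \(G^k([z_k-w,z_k+w+t])\ge(g-o(1)-Ct-C\varepsilon)t\). Together with \eqref{eq:upper} and the mirror images, this gives \eqref{eq:mass} once \(\varepsilon\) and \(t_0\) are small and \(M\) is large. Fix these three numbers.

\medskip\noindent\emph{Step 2: Locating the resolved points.} Since \(2(g-\eta)>g+\eta\), \eqref{eq:mass} implies that
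\begin{equation}\label{eq:annulus}
\supp G^k\text{ meets }(z_k+t,z_k+2t]\text{ and }[z_k-2t,z_k-t)\quad\text{whenever }Mw<t\le t_0/2.
\end{equation}
For each such \(t\) there is a resolved point within \(2t\) of \(z_k\). Otherwise Lemma \ref{lem:learn}(b) would give \(K^k([z_k-w,z_k+w])\le C\kappa\). The resolved set is closed, so it has a point within \(2Mw\) of \(z_k\).

Suppose that another resolved point lies at distance \(t\in(2Mw,t_0]\) from \(z_k\). The interval between the two has the same mass under \(F\) and \(G^k\). So \((g+2\eta)(t-2Mw)\le(g+\eta)t+Cw\), which forces \(t\le Cw\). Thus, for some constant \(N\ge2M\), no resolved point lies at a distance in \((Nw,t_0]\) from \(z_k\). By \eqref{eq:annulus} and Lemma \ref{lem:learn}(b),
\[K^k(2Nw<|z-z_k|\le t_0/4)\le C\kappa.\]
Since \(Z\to z^*\) in probability, \(\P(|Z-z_k|\le2Nw)\to1\).

\medskip\noindent\emph{Step 3: \(w=0\) for large \(k\).} Suppose that \(w>0\) along a subsequence, and let \(\delta=\eta/(2\hat f)<1\). Call \(z\) \emph{bad} if \(|z-z_k|\le2Nw\) and \(z\) is farther than \(\delta w\) from all resolved points. The bad points lie in at most \((2N+1)/\delta\) components of \(\{R^k>0\}\).

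Each such component contains some \(x\in\supp G^k\) with \(|x-z_k|\le2Nw\). Indeed, if both of its endpoints are within \(Nw\) of \(z_k\), its \(G^k\)-mass equals its positive \(F\)-mass. If not, it contains \((z_k+Nw,z_k+t_0]\) or the mirror interval, and \eqref{eq:annulus} applies.

Use Lemma \ref{lem:learn}(b) with \(y\) the smaller of \(z_k+(2N+1)w\) and the component's right endpoint. Each bad \(z\ge x\) in the component has \(y-z\ge\delta w\), so these points have \(K^k\)-mass at most \(C\kappa w\). The same holds to the left of \(x\). Hence, with probability tending to one, \(Z\) is within \(2Nw\) of \(z_k\) and within \(\delta w\) of a resolved point.

Say that \(I_1\) has length \(w\). Both of its tails have mass at least \(\varepsilon\). So there are support prices \(q\le l_1\) and \(q'\ge r_1\) such that, with probability tending to one, both \(q-P_2\) and \(q'-P_2\) have the two properties just stated. In particular \(q,q'\to p_1\). By \eqref{eq:near} and \(q'-q\ge w\),
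\[D_1^k(q)-D_1^k(q')\ge(1-o(1))\big[(g+2\eta)(q'-q)-2\hat f\delta w\big]\ge(g+\eta-o(1))(q'-q).\]
But \(q'\) is at least as profitable as \(q\), so the left side is at most \(D_1^k(q')(q'-q)/q=(g+o(1))(q'-q)\). This is a contradiction.

So \(H_i^k\) has an atom of mass at least \(1-2\varepsilon\) at \(q_i^k=l_i\). Step 2 with \(w=0\) gives (i)--(iii). It also gives \(\P(Z=z_k)\to1\), and hence \(m_i^k\to1\).
\end{proof}

\subsection{Theorem \ref{thm:full} Proof}\label{pf:full}

Fix a small \(\zeta>0\), and set \(\bar p_i=p_i^F+\zeta\) and \(\theta=\zeta^2\). Take any convergent sequence of constrained equilibria with \(\kappa\downarrow0\). We first show that its limit has nonrandom prices in \([p_i^F,\bar p_i]\).

Let \(a_i=\min\supp H_i\) in the limit. This price is optimal on \([0,\bar p_i]\). Suppose that \(a_1-p_1^F\le a_2-p_2^F\) and \(a_1<p_1^F\). Then \(a_1-P_2\le z^F\), so \(a_1h(a_1-P_2)\le a_1/p_1^F<1\), contrary to \eqref{eq:local}. With the mirror argument, \(a_i\ge p_i^F\) for both firms.

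So \(H_2\) puts mass at least \(1-\zeta^2\) within \(\zeta\) of \(p_2^F\). The function \(\Pi(q)=q\E\bar F(q-P_2)\) is then uniformly within \(O(\zeta)\) of \(q\bar F(q-p_2^F)\), whose unique maximizer is \(p_1^F\). Every \(q\in\supp H_1\) satisfies \(\Pi(q)\ge\Pi(a_1)\). Hence \(\supp H_1\), and likewise \(\supp H_2\), lies in any prescribed neighborhood of the full-information price once \(\zeta\) is small.

Near \(p^F\), the derivative of \(q\bar F(q-p)\) is \(\bar F\,(1-qh)\), with both functions evaluated at \(q-p\). It is Lipschitz, and its own derivative is almost everywhere at most \(-f\,(2-qh)<0\), because \(qh\) is close to \(1\). So \(\Pi\) is strictly concave on the convex hull of \(\supp H_1\).

Moreover, \(\Pi'(a_1)\le0\). If \(a_1<\bar p_1\), this is \eqref{eq:local}. If \(a_1=\bar p_1\), then \(a_1h(a_1-P_2)\ge1+\zeta/p_1^F\) with probability at least \(1-\zeta^2\). Then \(\Pi'(a_1)\le-\zeta/C+\zeta^2<0\), with \(C\) independent of \(\zeta\). Thus \(H_1\) is the point mass at \(a_1\), and likewise for firm \(2\).

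Now suppose that firm \(i\)'s two maxima differ along a subsequence. Then \(H_i^{u,k}\) lies strictly above \(\bar p_i\). So firm \(i\)'s limit price is \(\bar p_i\ne p_i^F\), and no atom of \(H_i^k\) has mass above \(\max\{\theta,1-\theta\}\). This contradicts Lemma \ref{lem:atoms}.

By compactness, for all small \(\kappa\) every constrained equilibrium is therefore an equilibrium, and its prices are within \(2\zeta\) of \(p^F\) with probability at least \(1-\zeta\). Letting \(\zeta\downarrow0\) slowly enough as \(\kappa\downarrow0\) proves the theorem. The symmetric case uses symmetric constrained equilibria. \qed

\subsection{Theorem \ref{thm:class} Proof}\label{pf:class}

We keep the notation of \S\ref{pf:atoms}, now for a sequence of equilibria, and we pass to subsequences freely. Let \(\tau_1\) be the law of \(P_1-q_2^k\) restricted to the event \(P_1\ne q_1^k\). Let \(\tau_2\) be the law of \(q_1^k-P_2\) restricted to \(P_2\ne q_2^k\). These subprobability measures depend on \(k\). To the right of \(z_k\), \(\tau_1\) records firm \(1\)'s surcharges and \(\tau_2\) records firm \(2\)'s discounts. Put \(\tau=\tau_1+\tau_2\). Then
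\[K^k=m_1^km_2^k\delta_{z_k}+m_2^k\tau_1+m_1^k\tau_2+K',\]
where \(K'\) is a translate of the convolution \(\tau_1*\tau_2\).

The total mass of \(\tau\) is at most \(C\kappa\). Within \(t_0/4\) of \(z_k\), this follows from Lemma \ref{lem:atoms}(iii). The rest of \(\supp\tau\) lies within \(o(1)\) of \(T\), so \(R^k\) is bounded away from zero there by \eqref{eq:T}, and \eqref{eq:regret} applies. Consequently \(K'\) has mass at most \(C\kappa^2\).

\medskip\noindent\emph{Step 1: The supports of \(G^k\) converge to \(T\), which is an interval.} Let \(\Sigma\) be their Hausdorff limit, so that \(T\subseteq\supp G\subseteq\Sigma\). Suppose that \(z^*<x<x'\), that \(x,x'\in\Sigma\), and that \(T\) misses \((x,x')\). Take \(x_k\to x\) and \(x_k'\to x'\) in \(\supp G^k\). By Lemma \ref{lem:learn}(a), \(K^k((x_k,x_k'))/\kappa\) is bounded away from zero.

Fix a small \(t>0\). If \(x\in T\), then \(R(x)>0\), so \eqref{eq:thin} gives \(K^k([x_k,x_k+t])\le C\kappa t\). Remove this piece, and do the same at \(x'\) if \(x'\in T\). What remains of \((x_k,x_k')\) misses \(\supp\tau\) for large \(k\), so it has \(K^k\)-mass at most \(C\kappa^2\). Since \(t\) is arbitrary, we have a contradiction.

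The mirror argument applies to the left of \(z^*\), and \(\supp G\) accumulates at \(z^*\) from both sides because \(g>0\). So \(\Sigma\) has no gaps and \(T\) is dense in it. Thus \(\Sigma=T=[x_-,x_+]\), with \(x_-<z^*<x_+\).

By \eqref{eq:T}, and since \(G\) is \(0\) or \(1\) outside \(T\), we have \(R>0\) on \(J\setminus\{z^*\}\). With Lemma \ref{lem:atoms}(i), \(z_k\) is the only resolved point in \(J\) for large \(k\). It follows that
\begin{equation}\label{eq:density}
K^k([x-t,x+t]\setminus\{z_k\})\le C\kappa t\qquad\text{for all }x\in\supp G^k\text{ and }t>0.
\end{equation}
For \(t\) above a fixed constant, this follows from the total masses of \(\tau\) and \(K'\). For smaller \(t\), use \eqref{eq:thin} and its mirror image at \(x\) if \(|x-z_k|\ge2t\). Otherwise use them, with \(3t\) in place of \(t\), at support points approaching \(z_k\) from each side.

\medskip\noindent\emph{Step 2: For large \(k\), \(\supp G^k\) is an interval and contains \(\supp\tau\).} Let \(\lambda\) be the largest distance to \(\supp G^k\) from a point of its convex hull or of \(\supp\tau\). By Step 1, \(\lambda\to0\). Suppose that \(\lambda>0\). By \eqref{eq:density}, every interval of length \(2\lambda\) has \(\tau\)-mass at most \(C\kappa\lambda\). It therefore has \(K'\)-mass at most \(C\kappa^2\lambda\).

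Fix \(\delta\in(0,1)\). The constants \(C\) in this step do not depend on \(\delta\). Suppose that some \(z\in\supp\tau_1\) is farther than \(\delta\lambda\) from \(\supp G^k\). Let firm \(1\) raise the price \(q_2^k+z\) by \(\delta\lambda\). It loses no sales against its rival's atom, and at most \(C\kappa\lambda\) against the rival's other prices. Optimality requires a loss of at least \(\delta\lambda/C\). This is impossible for large \(k\). The same holds for \(\tau_2\). So \(\supp\tau\) lies within \(\delta\lambda\) of \(\supp G^k\).

Hence \(\lambda\) is attained at the midpoint of a gap \((x,x+2\lambda)\) in \(\supp G^k\). The parts of this gap within \(\delta\lambda\) of its ends have \(K^k\)-mass at most \(C\kappa\delta\lambda\), by \eqref{eq:density}. Only \(K'\) charges the rest. Lemma \ref{lem:learn}(a) now gives
\[2\kappa\lambda/C\le C\kappa\delta\lambda+C\kappa^2\lambda,\]
which is false for small \(\delta\) and large \(k\). So \(\lambda=0\).

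Write \(\supp G^k=[x_-^k,x_+^k]\). By \eqref{eq:density}, \(\tau\) has density at most \(C\kappa\), so \(K'\) has density at most \(C\kappa^2\). By Lemma \ref{lem:learn}(b), \(K^k\) has density exactly \(\kappa c''\) on \(\supp G^k\setminus\{z_k\}\). Therefore
\begin{equation}\label{eq:cover}
\tau_1+\tau_2\text{ has density at least }\kappa/C\text{ on }[x_-^k,x_+^k].
\end{equation}

\medskip\noindent\emph{Step 3: Surcharges vanish.} Support prices are optimal and \(m_i^k\to1\). So, uniformly in \(z\),
\begin{equation}\label{eq:touch}
G^k(z-)=A(z)+o(1)\text{ on }\supp\tau_1,\qquad G^k(z)=B(z)+o(1)\text{ on }\supp\tau_2.
\end{equation}
Also \(A<B\) to the right of \(z^*\). The two curves are tangent at \(z^*\), \(A\) is strictly concave and below \(1\), and \(B\) is convex until it reaches \(1\).

Let \(y_k=\max(\{z_k\}\cup\supp\tau_1)\), and suppose that \(y_k\to y>z^*\). If \(y_k=x_+^k\), then \(G^k(y_k)=1\). If not, \eqref{eq:cover} gives \([y_k,x_+^k]\subseteq\supp\tau_2\), so \(G^k(y_k)=B(y)+o(1)\). In both cases \(G^k\) has an atom at \(y_k\), because \(G^k(y_k-)=A(y)+o(1)\).

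For \(z\) in a short interval to the left of \(y_k\), we have \(G^k(z)\le A(y)+o(1)\), which is bounded away from \(B(z)\). By \eqref{eq:touch}, this interval misses \(\supp\tau_2\). By \eqref{eq:cover}, \(\tau_1\) has density at least \(\kappa/C\) on it.

Now fix one large \(k\). Let \(\bar q=q_2^k+y_k\) and \(a=m_2^kG^k(\{y_k\})>0\). For \(q\in(\bar q-t,\bar q]\),
\[D_1^k(q+t)\le D_1^k(\bar q)-a=\pi_1^k/\bar q-a.\]
So \(\sigma(q+t)\ge a/2\) when \(t\) is small, and \(\E\,\sigma(P_1+t)\ge a\kappa t/(2C)\). This contradicts Lemma \ref{lem:shift}. Hence \(y_k\to z^*\).

\medskip\noindent\emph{Step 4: The limit signal.} By \eqref{eq:cover}, \(\supp\tau_2\) contains \([y_k,x_+^k]\). So \eqref{eq:touch} gives \(G=B\) on \((z^*,x_+)\) and \(B(x_+)=1\). Thus \(G=B\) to the right of \(z^*\). Since \(z^*\) is resolved,
\[\E(v-z^*)^+=\int_0^{(1-s)p_2}\left(1-\frac{sp_2}{p_2-t}\right)dt=p_2\Lambda(s).\]
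The mirror argument gives \(G=A\) to the left of \(z^*\) and the last equation in \eqref{eq:knife}. The first equation was shown in \S\ref{pf:atoms}. \qed

\subsection{Random Limit Prices Must Be Widely Spread}

Consider a limit of equilibria whose prices are random. Let \([a_i,b_i]\) be the convex hull of \(\supp H_i\), with length \(w_i\). Label the firms so that \(w_1\ge w_2\), and hence \(w_1>0\). Put \(z_0=a_1-a_2\) and \(z_1=b_1-b_2\), so that \(z_1-z_0=w_1-w_2\ge0\). Both highest prices have positive demand, so \(z_1\in(\alpha,\beta)\). Let
\[h_0=h(z_0),\qquad\ell=\log\frac{\bar F(z_1-w_1)}{\bar F(z_1)}>0.\]

\begin{lemma}\label{lem:spread}
The following hold.
\begin{enumerate}[label={(\alph*)},noitemsep]
\item \(h_0a_1\ge1\) and \(b_1>2/h_0+2w_1/3\).
\item \(h_0w_2\ge h_0w_1-\ell>3(e^\ell-1)\).
\item If \(b_1-t\in\supp H_1\), then \((b_1-t)\big(F(z_1)-F(z_1-t)\big)\le t\bar F(z_1)\).
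\end{enumerate}
\end{lemma}

\begin{proof}
For (c), log-concavity gives \(\bar F(b_1-P_2)\le\bar F(b_1-t-P_2)\,\bar F(z_1)/\bar F(z_1-t)\). The two prices earn the same profit, so \(b_1\bar F(z_1)\ge(b_1-t)\bar F(z_1-t)\). This is (c).

Let \(\tilde\E\) be expectation over \(P_2\) with weights proportional to \(\bar F(a_1-P_2)\). By \eqref{eq:local}, \(\tilde\E h(a_1-P_2)\ge1/a_1\), so \(h_0a_1\ge1\). Put
\[W=h_0w_1,\qquad y=\min\left\{W,\ \log\frac{\bar F(a_1-P_2)}{\bar F(b_1-P_2)}\right\}.\]
Since \(h\) is nondecreasing, \(y\ge w_1h(a_1-P_2)\) and \(y\ge\min\{W,\ell\}\). Equal profits at \(a_1\) and \(b_1\), together with \eqref{eq:local}, give
\begin{equation}\label{eq:two}
\tilde\E e^{-y}\ge a_1/b_1,\qquad 1+\tilde\E y\ge b_1/a_1.
\end{equation}
Bounding \(e^{-y}\) by its chord on \([0,W]\) yields \(w_1/b_1\ge(w_1/a_1)(1-e^{-W})/W\). This rearranges to
\[h_0b_1\ge\frac{W^2}{W-1+e^{-W}}>2+\frac{2W}3.\]
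The last inequality says that \(W^2-4W+6-(6+2W)e^{-W}>0\). This function and its derivative vanish at \(0\), and its second derivative is \(2-2(1+W)e^{-W}>0\). This proves (a).

For (b), note first that \(\ell\ge h_0(z_1-z_0)=h_0(w_1-w_2)\). By \eqref{eq:two}, \(\tilde\E e^{-y}\,(1+\tilde\E y)\ge1\). This fails if \(y\equiv W\), so \(d:=W-\ell>0\). Let \(n=d/(1-e^{-d})\) and \(x=\tilde\E y-\ell\ge0\). The chord bound on \([\ell,W]\) gives \((1-x/n)(1+\ell+x)\ge e^\ell\). Maximizing over \(x\ge0\), we get \(n>1+\ell\) and
\[\ell+\frac{\ell^2}2<e^\ell-1\le\ell+\frac{(n-1-\ell)^2}{4n}.\]
With \(u=\sqrt{2n}\), the outer inequality gives \(\ell<(n-1)/(1+u)\). The right side increases in \(\ell\), so substituting this bound gives
\[e^\ell-1<(n-1)\frac{u^2+4u+2}{4(1+u)^2}\le(n-1)\left(\frac14+\frac1{2(1+u)}\right)\le(n-1)\left(\frac13+\frac2{3u^2}\right)=\frac{n-1/n}3.\]
The third inequality is equivalent to \(u(u^2-5u+8)+8\ge0\), which holds. Finally, \(n=\frac d2+\frac d2\coth\frac d2\le\frac d2+\sqrt{1+d^2/4}\), so \(n-1/n\le d\). This proves (b).
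\end{proof}

\subsection{Theorem \ref{thm:sym} Proof}\label{pf:sym}

\noindent\emph{Step 1: Limit prices are nonrandom.} Suppose not, and drop the firm subscripts. Here \(z_0=z_1=0\). Choose units so that \(h(0)=1\). Then \(\bar F(t)\le e^{-t}/2\) for \(t\ge0\), \(\E|v|\le1\), and \(e^\ell=2F(w)\ge2-e^{-w}\).

Lemma \ref{lem:spread}(b) gives \(w>3(1-e^{-w})\), so \(w>2.8\) and \(e^\ell>1.93\). Applying it again gives \(w>3.4\). Since \(a\ge1\), we have \(b>4.4\).

If \(b-t\) is a support price with \(t>0\), Lemma \ref{lem:spread}(c) gives \(b\le t+t/(1-e^{-t})\). The right side is increasing and is below \(4.4\) at \(t=2\), so \(t>2\). Thus \(b\) is an isolated atom, say of mass \(m\).

Let \(q=b-t\) be the next highest support price. Rival prices of at most \(q\) contribute at most \(e^{-t}D(q)=e^{-t}(b/q)D(b)\) to \(D(b)\). For \(t\in[2,3]\) we have \(e^{-t}b/q\le4.4e^{-t}/(4.4-t)\le4.4e^{-2}/2.4<1/4\). For \(t\ge3\) we have \(e^{-t}b/q\le(1+t)e^{-t}<1/4\), because \(q\ge1\). So \(D(b)\le m/2+D(b)/4\), that is, \(D(b)\le2m/3\).

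A cut of \(x\in(0,b)\) from \(b\) is unprofitable, so \(m(G(x)-1/2)\le D(b)x/(b-x)\). Since \(0\) is resolved,
\[1\ge\E|v|=2\int_0^\infty(1-G)\ge\int_0^{3b/7}\left(1-\frac{4x}{3(b-x)}\right)dx=b\left(1-\frac43\log\frac74\right)>\frac b4>1.\]
This is a contradiction.

By Theorem \ref{thm:class} with \(s=1/2\), a limit price other than \(p^F\) equals \(p^*\). Theorem \ref{thm:full} shows that \(p^F\) is attained. It remains to construct equilibria that converge to \(p^*\).

\medskip\noindent\emph{Step 2: The construction.} By \eqref{eq:mean}, \(p^*/2<\beta\). Let the profit \(\pi\), the regular price \(p\) and the largest discount \(d\) range over a small closed ball around \((p^*/2,p^*,p^*/2)\). First solve
\begin{equation}\label{eq:gamma}
m\gamma(z)+\int_0^{d-z}\gamma(t)\gamma(t+z)\,dt=\kappa c''(z)\quad(0\le z\le d),\qquad m=1-\int_0^d\gamma.
\end{equation}
This has the form \(\gamma=\kappa c''+Q(\gamma)\) with \(Q\) quadratic. For small \(\kappa\), the right side is a contraction of the ball in \(C[0,d]\) with center \(\kappa c''\) and radius \(\kappa\min_{[0,d]}c''/2\). So \eqref{eq:gamma} has a positive solution \(\gamma=O(\kappa)\). Extend it by zero. Each firm will charge \(p\) with probability \(m\), and \(p-t\) with density \(\gamma(t)\).

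Next find an even function \(\phi\), vanishing outside \([-d,d]\), with
\begin{equation}\label{eq:phi}
m\phi(t)+(\phi*\gamma)(t)=\frac\pi{(p-t)^2}\qquad(0\le t\le d).
\end{equation}
The map that sends \(\phi\) to \((\phi*\gamma)(|t|)\mathbf 1_{\{|t|\le d\}}\) has norm \(O(\kappa)\), for both the supremum norm and total variation. So there is a unique bounded solution. It satisfies \(\phi(t)=\pi/(p-|t|)^2+O(\kappa)\) on \([-d,d]\), and its total variation is bounded uniformly in \(\kappa\). After rescaling \([0,d]\) to \([0,1]\), both fixed points depend continuously on \((\pi,p,d)\) in the supremum norm.

Finally, choose \((\pi,p,d)\) so that
\begin{equation}\label{eq:three}
\frac\pi p=\frac12-\int_0^d\gamma(t)\int_0^t\phi(x)\,dx\,dt,\qquad\int_0^d\phi=\frac12,\qquad\int_0^dt\phi(t)\,dt=\E v^+.
\end{equation}
As \(\kappa\downarrow0\), these equations converge uniformly to
\[\frac\pi p=\frac12,\qquad\frac\pi p\cdot\frac d{p-d}=\frac12,\qquad\pi\left(\frac d{p-d}+\log\frac{p-d}p\right)=\E v^+.\]
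The center of the ball solves the limit system. In the coordinates \((\pi/p,d/p,p)\), the Jacobian there is triangular and nonsingular. By Brouwer's theorem, \eqref{eq:three} has solutions for all small \(\kappa\) that converge to the center. Let \(G\) have density \(\phi\).

\medskip\noindent\emph{Step 3: The signal is feasible.} By \eqref{eq:three} and symmetry, \(R(0)=0\) and \(R\) is even. On \([0,\infty)\), \(G\) converges to the function \(B\) with prices \(p^*\) and profits \(p^*/2\). Since \(p^*>p^F\), strict log-concavity of \((p^*-x)F(x)\) shows that \(F-B\) is first positive and then negative on \((0,\beta)\). Its integral is zero, so the limit of \(R\) is positive on \((0,\beta)\).

For small \(\kappa\), we have \(\phi<f\) on a fixed neighborhood of \(0\), so \(R\ge0\) there. On the rest of \([0,d]\), \(R>0\) by uniform convergence. Beyond \(d\), \(R(x)=\int_x^\infty\bar F\ge0\).

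\medskip\noindent\emph{Step 4: The consumer optimizes.} By \eqref{eq:gamma}, \(K\) consists of an atom \(m^2\) at \(0\) and the density \(\kappa c''\) on \([-d,d]\). Hence there is an affine function \(\mathcal L\) with \(U(x)\le\mathcal L(x)+m^2x^+\) everywhere and equality on \([-d,d]\). Every feasible signal therefore yields at most \(\mathcal L(0)+m^2\E v^+\), and \(G\) attains this value.

\medskip\noindent\emph{Step 5: The firms optimize.} For real \(t\), demand is \(D(p-t)=mG(t)+(G*\gamma)(t)\). Its derivative in \(t\) is \(\rho(t)=m\phi(t)+(\phi*\gamma)(t)\). By \eqref{eq:phi} and \eqref{eq:three}, every price in \([p-d,p]\) earns \(\pi\). For \(t>d\), \(\rho(t)=O(\kappa)\) while demand is at least \(m\), so deeper cuts lower profit.

For \(t\in[0,d]\), the bound on the total variation of \(\phi\) gives \(|(\phi*\gamma)(t)-(\phi*\gamma)(-t)|\le C\kappa t\). So, for small \(\kappa\),
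\[\rho(-t)\ge\frac\pi{(p-t)^2}-C\kappa t\ge\frac\pi{(p+t)^2}.\]
Integrating gives \(D(p+t)\le\pi/(p+t)\). Prices above \(p+d\) sell nothing. We have an equilibrium, with \(m\to1\) and \(p\to p^*\). \qed

\subsection{Theorem \ref{thm:asym} Proof}\label{pf:asym}

\noindent\emph{Step 1: Limit prices are nonrandom.} Suppose not, and use the notation of Lemma \ref{lem:spread}. Concavity of \(f\) gives
\begin{equation}\label{eq:concave}
F(z_1)-F(z_1-t)\ge tf(z_1)/2\qquad(0\le t\le z_1-\alpha).
\end{equation}
Since \(h(z_1)\ge h_0\), part (b) of the lemma gives \(f(z_1)w_2>3\big(F(z_1)-F(z_1-w_1)\big)\). With \eqref{eq:concave} and \(w_1\ge w_2\), this forces \(w_1>z_1-\alpha\). Hence
\[f(z_1)w_2>3F(z_1)\qquad\text{and}\qquad z_1-\alpha<2w_2/3.\]
For \(0<t\le z_1-\alpha\), part (a) then gives \(b_1-t>2/h(z_1)\). If \(b_1-t\) were a support price, part (c) and \eqref{eq:concave} would give the opposite inequality. So firm \(2\), at the price \(b_2\), sells only when firm \(1\) charges \(b_1\), which must therefore be an atom.

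Cuts from \(b_2\) are unprofitable and \(b_2\ge w_2\), so \(G(z_1+tw_2)\le F(z_1)/(1-t)\) for \(t\in[0,1)\). Put
\[\varphi(t)=\frac{F(z_1+tw_2)}{F(z_1)}-1,\qquad y=\varphi(1)>0.\]
Both \(z_1\) and \(z_1+w_2=b_1-a_2\) are resolved. So \(F\) and \(G\) agree at these points and have the same integral between them. Therefore
\begin{equation}\label{eq:log}
\int_0^1\varphi\le\int_0^1\min\left\{y,\frac t{1-t}\right\}dt=\log(1+y).
\end{equation}
On the other hand, \(\varphi'(0)>3\), and \(\varphi'\) is concave on some interval \([0,t_1)\) and zero on the rest of \([0,1)\). In particular \(t_1\le2y/3\). Define
\[\omega(t)=\begin{cases}3+(2y-6)t,&y\ge3/2,\\ 3\big(1-3t/(2y)\big)^+,&y<3/2.\end{cases}\]
This function is nonnegative, is affine on \([0,t_1]\), and integrates to \(y\). So \(\varphi'-\omega\) is first nonnegative and then nonpositive, with integral zero. It follows that
\[\int_0^1\varphi\ge\int_0^1(1-t)\omega(t)\,dt=\begin{cases}1/2+y/3,&y\ge3/2,\\ y-2y^2/9,&y<3/2.\end{cases}\]
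Both expressions exceed \(\log(1+y)\). For the first, \(\log(1+y)-y/3\le\log3-2/3<1/2\). For the second, the difference vanishes at \(0\), increases up to \(y=5/4\), and then decreases to \(1-\log(5/2)>0\). This contradicts \eqref{eq:log}.

Theorem \ref{thm:class} and compactness now give the convergence claim.

\medskip\noindent\emph{Step 2: Solving \eqref{eq:knife}.} Eliminating prices gives
\begin{equation}\label{eq:ratio}
(1-s)\Lambda(1-s)\,\E(v-z^*)^+=s\Lambda(s)\,\E(z^*-v)^+.
\end{equation}
As an equation in the quantile \(s\), this is unchanged by translating \(F\). We use the expansion \(\Lambda(1-u)=\sum_{j\ge2}u^j/(j(j-1))\).

For uniform \(F\), equation \eqref{eq:ratio} reads \(\Lambda(1-s)/s^3=\Lambda(s)/(1-s)^3\). For \(s<1/2\), the left side minus the right side is
\[\frac{1-2s}{2s(1-s)}-\sum_{j\ge4}\frac{(1-s)^{j-3}-s^{j-3}}{j(j-1)}\ge(1-2s)\left(2-\frac13\right)>0,\]
because \((1-s)^i-s^i\le1-2s\) for \(i\ge1\). The case \(s>1/2\) is the mirror image. So \(s=1/2\). Then \eqref{eq:knife} gives \(p_1=p_2\), so the median of \(F\) is \(0\). This proves (i).

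For (ii), the left side of \eqref{eq:ratio} is at most \((1-s)^2(\beta-z^*)\). The right side is at least \(s(1-s)^2\E(z^*-v)^+/2\). So \eqref{eq:ratio} fails for \(z^*\) near \(\beta\), and likewise near \(\alpha\). Both sides are analytic in \(z^*\) on \((\alpha,\beta)\), so finitely many quantiles \(s\) solve it. Each determines \(p_1\) and \(p_2\) through the last two equations of \eqref{eq:knife}. Only one translation places the \(s\)-quantile at \(p_1-p_2\). \qed

\end{document}
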